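\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent$\rhd$\hspace{1em}}{\hfill$\blacktriangleleft$\par\smallskip}

\title{Equitable List Coloring of Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003 Kostochka, Pelsmajer and West conjectured that a connected graph with $n$ vertices and maximum degree $\Delta\geq3$ can be properly colored from any lists of size $\Delta$ so that no color is used more than $\lceil n/\Delta\rceil$ times, unless it is $K_{\Delta+1}$, or $K_{\Delta,\Delta}$ with $\Delta$ odd. We prove their conjecture for $\Delta=3$. More precisely, we show that every $K_4$-free subcubic graph has such a coloring as soon as two of the lists differ. For every $\Delta\geq3$ we also prove the conjectured bound when $n\geq3\Delta^4$ and no color belongs to more than half of the lists. Both results follow from a weighted count of two-colored components.
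\end{abstract}

\maketitle

\section{Introduction}

\subsection{Colorings with Bounded Class Sizes}
In scheduling and load balancing one needs a proper coloring in which no color class is too large. This is a global constraint, so the greedy arguments that produce colorings of bounded-degree graphs no longer apply. Still, the constraint often costs no extra colors.

A proper coloring is \emph{equitable} if any two of its classes differ in size by at most one. Hajnal and Szemer\'edi \cite{HS} proved that $\Delta+1$ colors suffice for an equitable coloring of any graph of maximum degree $\Delta$; see \cite{KK08} for a short proof. Chen, Lih and Wu \cite{CLW} conjectured the analogue of Brooks' theorem: for a connected graph $\Delta$ colors suffice, except for complete graphs, odd cycles, and $K_{\Delta,\Delta}$ with $\Delta$ odd. They proved this for $\Delta\leq3$, and Kierstead and Kostochka \cite{KK12} proved it for $\Delta=4$. A proof for all $\Delta$ appears in the recent preprint \cite{CLWproof}.

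In all of these results every vertex may use every color. We study what happens when each vertex has its own list.

\subsection{Equitable List Coloring}
A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which each $v$ receives a color from $L(v)$.

\begin{definition}[Equitable choosability \cite{KPW}]
Let $G$ have $n$ vertices and let $L$ be a $k$-list assignment. An $L$-coloring is \emph{equitable} if each color is used at most $\lceil n/k\rceil$ times. The graph is \emph{equitably $k$-choosable} if it has an equitable $L$-coloring for every $k$-list assignment $L$.
\end{definition}

Kostochka, Pelsmajer and West proposed list versions of both the Hajnal--Szemer\'edi theorem and the Chen--Lih--Wu conjecture. The second one is the subject of this paper.

\begin{conjecture}[\cite{KPW}]\label{conj}
Every connected graph of maximum degree $\Delta\geq3$ is equitably $\Delta$-choosable, unless it is $K_{\Delta+1}$, or $\Delta$ is odd and it is $K_{\Delta,\Delta}$.
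\end{conjecture}

With one more color the situation for small degrees is understood. Pelsmajer \cite{P} and Wang and Lih \cite{WL} showed that subcubic graphs (graphs of maximum degree at most $3$) are equitably $4$-choosable. Kierstead and Kostochka \cite{KK13} showed that lists of size $\Delta+1$ suffice whenever $\Delta\leq7$. Conjecture \ref{conj} itself is known for $\Delta\geq n/2$ \cite{KPW}, for outerplanar graphs \cite{ZB}, and for planar graphs with $\Delta\geq9$ \cite{KKX1}. For lists of size $3$, Kierstead, Kostochka and Xiang \cite{KKX2} obtained equitable colorings under a sparsity condition that excludes cubic graphs. As far as we know, the conjecture has not been established for any single value of $\Delta$.

Our main theorem handles all subcubic graphs, connected or not.

\begin{theorem}[Subcubic graphs]\label{thm:cubic}
Let $G$ be a subcubic graph on $n$ vertices that contains no $K_4$, and let $L$ be a $3$-list assignment in which not all lists are equal. Then $G$ has an equitable $L$-coloring. If $n\equiv1\pmod3$, the coloring can be chosen so that at most one class has size $\lceil n/3\rceil$.
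\end{theorem}

The last assertion makes the coloring \emph{strongly equitable} in the sense of \cite{KKX1}. When all lists are equal we may use the theorem of Chen, Lih and Wu \cite{CLW}: every connected graph of maximum degree $3$ other than $K_4$ and $K_{3,3}$ has an equitable $3$-coloring. Together these give the following.

\begin{corollary}
Conjecture \ref{conj} holds for $\Delta=3$. Moreover, a subcubic graph on $n$ vertices is equitably $3$-choosable if and only if it has a proper $3$-coloring with all classes of size at most $\lceil n/3\rceil$.
\end{corollary}

We do not settle the conjecture for $\Delta\geq4$. For larger degrees we prove it under a restriction on the lists.

\begin{theorem}[Arbitrary degree]\label{thm:spread}
Let $k\geq3$, and let $G$ be a graph with $n\geq3k^4$ vertices, maximum degree at most $k$, and no $K_{k+1}$. Let $L$ be a $k$-list assignment in which each color belongs to at most $n/2$ lists. Then $G$ has an $L$-coloring in which each color is used at most $n/k$ times.
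\end{theorem}

\subsection{Preliminaries: Optimal Colorings}
The proofs of Theorems \ref{thm:cubic} and \ref{thm:spread} use only one outside result, the list version of Brooks' theorem.

\begin{theorem}[Vizing \cite{V}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{thm:brooks}
If $k\geq3$ and $G$ has maximum degree at most $k$ and no $K_{k+1}$, then $G$ has an $L$-coloring for every $k$-list assignment $L$.
\end{theorem}

By a \emph{color} we mean an element of some list. Given an $L$-coloring, $V_\alpha$ denotes the class of the color $\alpha$, which may be empty, and $n_\alpha=|V_\alpha|$. A color is \emph{free} at $v$ if it belongs to $L(v)$ and is used neither on $v$ nor on a neighbor of $v$.

\begin{definition}[Optimal coloring]
The \emph{profile} of an $L$-coloring is the sequence of its class sizes in non-increasing order. An $L$-coloring is \emph{optimal} if its profile is lexicographically least.
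\end{definition}

In particular, an optimal coloring minimizes the size of the largest class.

\begin{observation}\label{obs}
If a recoloring shrinks a class of size $t$, and every class that grows ends with fewer than $t$ vertices, then the profile decreases.
\end{observation}

Indeed, the number of classes of size at least $r$ does not increase for any $r\geq t$, and it decreases for $r=t$.

\subsection{Exchanges and Their Weights}
We shrink a large class $V_\beta$ by interchanging $\beta$ with a less used color $\alpha$ on some two-colored components. Interchanges of this kind go back to Kempe, and were used for equitable colorings in \cite{CLW}. Counting vertices that cannot be moved, together with their private neighbors, is the method of \cite{KK08,KK13}. Repeatedly improving the distribution of class sizes is also the strategy of Bernshteyn and Conley \cite{BC}.

With lists, a component can be unusable for two reasons: one of its vertices may be unable to take its new color, or the interchange may overfill $V_\alpha$. We account for both at once by assigning weights to the vertices of the small classes. Every vertex has non-positive total weight. If no interchange is useful, the resulting inequality shows that the large classes cannot be much larger than the rest (Corollary \ref{cor:count}).

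For subcubic graphs this disposes of colorings with two large classes. When there is just one large class, we find two vertices $z,z'$ that must have the same color in every coloring of that shape. We then force them to have different colors by deleting one entry from each of their lists, and move $z$ so as to create a second large class. The inequality has just enough room to absorb these two deletions.

\subsection{Organization}
Section \ref{sec:exchange} proves the counting inequality for every maximum degree. Section \ref{sec:cubic} proves Theorem \ref{thm:cubic}, and Section \ref{sec:spread} proves Theorem \ref{thm:spread}. The last two sections are independent of each other.

\section{The Exchange Lemma}\label{sec:exchange}

\subsection{Definitions}
Throughout this section $G$ has maximum degree at most $k$, and $L$ is a list assignment whose lists need not all have size $k$. Fix an $L$-coloring and a non-empty set $D$ of colors, and write
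\[
U=\bigcup_{\beta\in D}V_\beta,\qquad W=V(G)\setminus U .
\]
A vertex of $W$ is \emph{movable} if it has a free color outside $D$, and \emph{stuck} otherwise. For $x\in W$ and $\beta\in D$, let $t_\beta(x)$ be the number of neighbors of $x$ in $V_\beta$.

Consider colors $\alpha\notin D$ and $\beta\in D$. Let $F$ and $I$ be the sets of movable and stuck vertices of $V_\alpha$, respectively, and put
\[
Y=\{y\in V_\beta:\alpha\in L(y)\},\qquad \Gamma_{\alpha\beta}=G[I\cup Y].
\]
A vertex $x\in I$ is \emph{blocked} if $\beta\notin L(x)$ or if $x$ has a neighbor in $V_\beta\setminus Y$. The \emph{surplus} of a set $Q\subseteq I\cup Y$ is $\sigma(Q)=|Q\cap Y|-|Q\cap I|$.

\begin{definition}[Exchange, reduction]
Let $Q$ be a union of components of $\Gamma_{\alpha\beta}$ that contains no blocked vertex. Let $F'\subseteq F$ contain every vertex of $F$ that has a neighbor in $Q$. The corresponding \emph{exchange} gives each vertex of $F'$ a free color outside $D$, and interchanges $\alpha$ and $\beta$ on $Q$. It is an \emph{$(\alpha,\beta)$-reduction} if
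\[
\sigma(Q)\geq1,\qquad |F'|\leq4k,\qquad n_\alpha-|F'|+\sigma(Q)<n_\beta .
\]
\end{definition}

An exchange produces an $L$-coloring. The set $F'$ is independent, and its new colors differ from $\alpha$ and $\beta$. Every neighbor of $Q\cap Y$ of color $\alpha$ lies in $Q\cup F'$. Since $Q$ has no blocked vertex, the vertices of $Q\cap I$ have $\beta$ in their lists, and all their neighbors of color $\beta$ lie in $Q$.

Thus a reduction shrinks $V_\beta$, leaves $V_\alpha$ smaller than $V_\beta$ was, and does not touch the other classes of $D$. The remaining classes gain at most $4k$ vertices, all taken from $W$.

\begin{definition}[Weights]
For $x\in W$ and $\beta\in D$, write $t=t_\beta(x)$ and set
\[
w_\beta(x)=
\begin{cases}
t-1-\mathbf 1_{\{t\geq2\}} & \text{if $x$ is stuck and $\beta\in L(x)$},\\
t-\mathbf 1_{\{t\geq1\}} & \text{if $x$ is stuck and $\beta\notin L(x)$},\\
\dfrac{t}{4k}-\dfrac14 & \text{if $x$ is movable}.
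\end{cases}
\]
The \emph{total weight} of $x$ is $w(x)=\sum_{\beta\in D}w_\beta(x)$.
\end{definition}

\begin{lemma}\label{lem:weight}
If $x\in W$ and $|L(x)|=k$, then $w(x)\leq0$. If in addition $x$ is stuck, then it has at most $|L(x)\cap D|+1$ neighbors in $U$.
\end{lemma}

\begin{proof}
For movable $x$ we have $w(x)\leq\frac14-\frac{|D|}4\leq0$.

Suppose that $x$ is stuck. Let $p=|L(x)\cap D|$, and let $u$ be the number of neighbors of $x$ in $U$. The set $L(x)\setminus D$ has $k-p-1$ colors other than that of $x$, and each of them appears on a neighbor of $x$ in $W$. Hence $u\leq p+1$.

Now $w(x)=u-p-r$, where $r$ is the number of $\beta\in D$ for which the indicator in $w_\beta(x)$ equals $1$. If $r\geq1$ we are done. If $r=0$, then $x$ has at most one neighbor of each color in $L(x)\cap D$ and no other neighbor in $U$, so $u\leq p$.
\end{proof}

\subsection{Main Result}
The next definition describes the one situation in which our count can be off by one.

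\begin{definition}[Critical pair]
The pair $(\alpha,\beta)$ is \emph{critical} if $Y=V_\beta$ and some component $C$ of $\Gamma_{\alpha\beta}$ has the following properties: $C$ is a tree, every vertex of $C\cap I$ has degree at least $2$ in $C$, and $\sigma(C)\geq n_\beta-n_\alpha$.
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\alpha\notin D$ and $\beta\in D$ satisfy $n_\beta\geq n_\alpha+2$, and suppose that there is no $(\alpha,\beta)$-reduction. Then
\[
|Y|-n_\alpha\leq\sum_{x\in V_\alpha}w_\beta(x)+\mathbf 1_{\{(\alpha,\beta)\text{ is critical}\}} .
\]
\end{lemma}

Summing over all pairs gives the form in which we will apply it.

\begin{corollary}\label{cor:count}
Suppose that for all $\alpha\notin D$ and $\beta\in D$ we have $n_\beta\geq n_\alpha+2$ and there is no $(\alpha,\beta)$-reduction. If $c$ is the number of critical pairs, then
\[
\sum_{y\in U}|L(y)\setminus D|\;\leq\;|D|\,|W|+\sum_{x\in W}w(x)+c .
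\]
\end{corollary}

\subsection{Proof of Lemma \ref{lem:exchange}}
Write $\deg x$ for the degree of $x\in I$ in $\Gamma_{\alpha\beta}$. Call $x\in I$ \emph{null} if $\beta\in L(x)$ and $t_\beta(x)=0$. A null vertex is unblocked and forms a component by itself, and both its surplus and its weight equal $-1$. Call all other components \emph{ordinary}.

If $x\in I$ is not null, then
\begin{equation}\label{eq:local}
w_\beta(x)\geq\max\{0,\deg x-2\},\qquad\text{and}\qquad w_\beta(x)\geq\deg x-1\ \text{ if $x$ is blocked}.
\end{equation}
These follow from the definition of the weights, because $\deg x\leq t_\beta(x)$, and $\deg x\leq t_\beta(x)-1$ when $x$ has a neighbor in $V_\beta\setminus Y$.

For an ordinary component $C$, let $\mu(C)$ be the number of edges between $C$ and $F$, and put
\[
\omega(C)=\sum_{x\in C\cap I}w_\beta(x)+\frac{\mu(C)}{4k}\geq0 .
\]
Call $C$ \emph{excessive} if $\sigma(C)>\omega(C)$.

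\begin{claim}\label{cl:excessive}
Let $C$ be excessive. Then $1\leq\sigma(C)\leq\omega(C)+1$ and $\mu(C)<4k$. Moreover, $C$ is a tree, and every vertex of $C\cap I$ is unblocked and has degree at least $2$.
\end{claim}

\begin{claimproof}
Since $C$ is connected, it has at least $|C|-1$ edges. Together with \eqref{eq:local} this gives
\[
\sum_{x\in C\cap I}w_\beta(x)<\sigma(C)\leq1+\sum_{x\in C\cap I}(\deg x-2)\leq1+\sum_{x\in C\cap I}w_\beta(x).
\]
All four quantities are integers, so both weak inequalities are equalities. The first equality says that $C$ is a tree. The second says that $w_\beta(x)=\deg x-2$ on $C\cap I$, so by \eqref{eq:local} these vertices are unblocked and have degree at least $2$. Finally, $\sigma(C)=\omega(C)+1-\mu(C)/(4k)$ and $\sigma(C)>\omega(C)\geq0$ give the remaining assertions.
\end{claimproof}

Let $q$ be the number of excessive components, and let $N$ be the sum of $-\sigma(C)$ over the ordinary components of negative surplus. Summing the surpluses of all components, and using $\omega(C)\geq0$ for those counted in $N$, we get
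\[
|Y|-|I|\leq\sum_{x\in I}w_\beta(x)+\sum_{x\in F}\frac{t_\beta(x)}{4k}+q-N .
\]
Since $n_\alpha=|I|+|F|$, this is the same as
\begin{equation}\label{eq:ledger}
|Y|-n_\alpha\leq\sum_{x\in V_\alpha}w_\beta(x)+q-N-\tfrac34|F| .
\end{equation}
We may therefore assume that $q\geq1$.

Let $\nu$ be the number of null vertices. Set $F_0=F$ if $|F|\leq4k$, and $F_0=\emptyset$ otherwise. Put
\[
h=n_\beta-n_\alpha+|F_0|\geq2 .
\]

\begin{claim}\label{cl:large}
Every excessive component $C$ satisfies $\sigma(C)\geq h+\nu$.
\end{claim}

\begin{claimproof}
Let $Q$ consist of $C$ and $\min\{\nu,\sigma(C)-1\}$ null vertices, so that $\sigma(Q)=\max\{1,\sigma(C)-\nu\}$. Let $F'$ consist of $F_0$ and the neighbors of $C$ in $F$. By Claim \ref{cl:excessive} this defines an exchange with $|F'|\leq4k$. After it, the class of $\alpha$ has at most $n_\beta-h+\sigma(Q)$ vertices. The exchange is not a reduction, so $\sigma(Q)\geq h$. As $h\geq2$, we conclude that $\sigma(C)-\nu\geq h$.
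\end{claimproof}

Summing the surpluses again, this time bounding them from below, we obtain
\begin{equation}\label{eq:below}
qh-N\leq q(h+\nu)-\nu-N\leq|Y|-|I|\leq n_\beta-|I|=h+|F\setminus F_0| .
\end{equation}
Hence $q\leq1+\frac12\bigl(N+|F\setminus F_0|\bigr)$. There are three cases.

If $|F|>4k$, then $1+\frac12|F|\leq\frac34|F|$, so $q\leq N+\frac34|F|$, and \eqref{eq:ledger} gives the lemma.

If $|F|\leq4k$ and $N\geq1$, then $q\leq1+\lfloor N/2\rfloor\leq N$, and again \eqref{eq:ledger} gives the lemma.

If $|F|\leq4k$ and $N=0$, then $q=1$ and equality holds throughout \eqref{eq:below}. In particular $Y=V_\beta$. By Claims \ref{cl:excessive} and \ref{cl:large} the pair $(\alpha,\beta)$ is critical, and \eqref{eq:ledger} gives the lemma once more. \qed

\section{Subcubic Graphs}\label{sec:cubic}
In this section $G$ is a subcubic graph on $n$ vertices, $L$ is a $3$-list assignment, and $k=3$. We treat colorings with two large classes in Subsection \ref{sub:two} and colorings with one large class in Subsection \ref{sub:one}. We combine the two in Subsection \ref{sub:end}.

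\subsection{Two Large Classes}\label{sub:two}

\begin{proposition}\label{prop:two}
Let $\beta,\kappa$ be distinct colors in an $L$-coloring, with $n_\beta\geq n_\kappa$, and let $W=V(G)\setminus(V_\beta\cup V_\kappa)$. Suppose that
\[
|W|<n_\kappa,\qquad n_\beta+n_\kappa\geq2|W|+3,\qquad n_\alpha\leq n_\kappa-2\ \text{ for all }\alpha\notin\{\beta,\kappa\}.
\]
Then the coloring is not optimal.
\end{proposition}

\begin{proof}
Suppose that it is optimal, and take $D=\{\beta,\kappa\}$. A class that receives movable vertices in a reduction still lies inside $W$, so it has fewer than $n_\kappa$ vertices. By Observation \ref{obs}, there is no reduction.

For $\gamma\in D$, let $c_\gamma$ be the number of critical pairs $(\alpha,\gamma)$. Every $y\in V_\gamma$ satisfies $|L(y)\setminus D|\geq\max\{1,c_\gamma\}$. Therefore
\[
\sum_{y\in V_\gamma}|L(y)\setminus D|-c_\gamma\geq(n_\gamma-1)\max\{1,c_\gamma\}\geq n_\gamma-1 .
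\]
Corollary \ref{cor:count} and Lemma \ref{lem:weight} now give $n_\beta+n_\kappa-2\leq2|W|$, a contradiction.
\end{proof}

\subsection{One Large Class}\label{sub:one}

\begin{proposition}\label{prop:one}
Let $n\leq3s$. Suppose that some $L$-coloring has one class of size $s+1$ and all other classes of size at most $s-1$. Then some $L$-coloring has all classes of size at most $s$.
\end{proposition}

\begin{proof}
Assume that no $L$-coloring has all classes of size at most $s$. Let $B$ be the given class of size $s+1$, let $\beta$ be its color, and let $R=V(G)\setminus B$. Then $|R|\leq2s-1$. Call an $L$-coloring \emph{admissible} if $V_\beta=B$ and every other class has size at most $s-1$. Call a vertex of $R$ \emph{flexible} if it has a free color other than $\beta$.

In an admissible coloring no vertex $y\in B$ has a free color, since using that color would leave all classes of size at most $s$. So both colors of $L(y)\setminus\{\beta\}$ appear on neighbors of $y$, and each of them appears once or twice. For $\alpha\neq\beta$ let
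\[
H_\alpha=G\bigl[V_\alpha\cup\{y\in B:\alpha\in L(y)\}\bigr].
\]
The vertices of $B$ in $H_\alpha$ have degree $1$ or $2$ there. We call those of degree $1$ the \emph{tips} of $H_\alpha$.

\begin{claim}\label{cl:tips}
In an admissible coloring, a component of $H_\alpha$ that contains a tip is a path whose other end lies in $V_\alpha$, and it contains no flexible vertex.
\end{claim}

\begin{claimproof}
First let $x\in V_\alpha$ be a non-flexible vertex of degree at least $2$ in $H_\alpha$. The set $L(x)\setminus\{\alpha,\beta\}$ is non-empty, and each of its colors appears on a neighbor of $x$ in $R$. As $G$ is subcubic, $x$ has exactly one neighbor in $R$. It follows that $x$ has degree exactly $2$ in $H_\alpha$, that it has no further neighbor in $B$, and that $\beta\in L(x)$.

Now follow the component from a tip $y_1$, along a path $y_1,x_1,y_2,x_2,\dots$ with $y_i\in B$ and $x_i\in V_\alpha$. By the previous paragraph there is no branching before the first flexible vertex.

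Suppose that we reach a first flexible vertex $x_i$, with free color $\gamma\neq\beta$. Give the color $\alpha$ to $y_1,\dots,y_i$, the color $\beta$ to $x_1,\dots,x_{i-1}$, and the color $\gamma$ to $x_i$. If instead we reach a second tip without meeting a flexible vertex, interchange $\alpha$ and $\beta$ along the whole path.

Either operation gives an $L$-coloring in which the class of $\beta$ has shrunk by one and one other class has grown by one. This contradicts our assumption, so the path ends in $V_\alpha$ and has no flexible vertex.
\end{claimproof}

A vertex with three neighbors in $B$ will be called a \emph{branch vertex}. At a branch vertex, every color of the list other than $\beta$ and the current color is free. In particular, branch vertices are flexible.

\begin{claim}\label{cl:same}
Let $z,z'$ be branch vertices joined by a path that alternates between $R$ and $B$. Then $z$ and $z'$ have the same color in every admissible coloring.
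\end{claim}

\begin{claimproof}
Write the path as $z=x_0,y_1,x_1,\dots,y_m,x_m=z'$, and fix an admissible coloring. Say that $y_i$ \emph{points forward} if it is a tip of $H_\rho$, where $\rho$ is the color of $x_i$. Say that it \emph{points backward} if the same holds with $x_{i-1}$ in place of $x_i$.

If $x_{i-1}$ and $x_i$ have different colors, then $y_i$ points in at least one direction. Indeed, if only these two colors appear on the neighbors of $y_i$, then both are in $L(y_i)$ and one of them appears just once. If three colors appear, then each appears once, and two of the three are in $L(y_i)$.

Suppose that $z$ and $z'$ have different colors. After reversing the path if necessary, some $y_i$ points forward; take the largest such $i$. Let $\rho$ be the color of $x_i$, and let $C$ be the component of $H_\rho$ containing $y_i$. Let $j$ be the largest index with $x_i,\dots,x_j\in C$. Since $x_m$ is flexible, Claim \ref{cl:tips} gives $j<m$. Consider $y=y_{j+1}$, which does not point forward.

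If $\rho\notin L(y)$, then the two colors of $L(y)\setminus\{\beta\}$ appear once each on the two neighbors of $y$ other than $x_j$. In that case $y$ would point forward. So $\rho\in L(y)$, and $y\in C$. By the choice of $j$, the color of $x_{j+1}$ is not $\rho$. Hence $y$ points backward, and it is a second tip in $C$. This contradicts Claim \ref{cl:tips}.
\end{claimproof}

\begin{claim}\label{cl:pair}
There are an admissible coloring, distinct colors $\alpha,\gamma\neq\beta$, and distinct branch vertices $z,z'\in V_\alpha$, joined by a path alternating between $R$ and $B$, such that:
\begin{enumerate}
\item $L(z)=L(z')=\{\alpha,\beta,\gamma\}$, and the three neighbors of $z$ have $\alpha$ in their lists;
\item $n_\gamma=s-1$;
\item no vertex of $V_\alpha$ has a free color outside $\{\beta,\gamma\}$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Start from any admissible coloring. Each vertex of $B$ lies in two of the graphs $H_\alpha$, and each vertex of $R$ lies in one. Since $2|B|>|R|$, some component $C$ of some $H_\alpha$ has more vertices in $B$ than in $V_\alpha$. By Claim \ref{cl:tips}, $C$ has no tip. It therefore has $2|C\cap B|\geq2|C\cap V_\alpha|+2$ edges, so two vertices $z,z'\in C\cap V_\alpha$ have degree $3$ in $C$.

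Every color $\gamma\in(L(z)\cup L(z'))\setminus\{\alpha,\beta\}$ satisfies $n_\gamma=s-1$. Otherwise, giving $\gamma$ to one of $z,z'$ would produce an admissible coloring that violates Claim \ref{cl:same}. Since $n_\alpha\geq2$ and $|R|\leq2s-1$, there is only one such color. This proves (1) and (2).

To obtain (3), recolor every vertex of $V_\alpha$ that has a free color outside $\{\beta,\gamma\}$ with such a color. As $V_\alpha$ is independent, the coloring stays proper, and the free colors at the remaining vertices of $V_\alpha$ do not change. The vertices $z,z'$ keep their color, so at most $|R|-(s-1)-2\leq s-2$ vertices have colors outside $\{\alpha,\beta,\gamma\}$. The new coloring is therefore admissible.
\end{claimproof}

Take the coloring of Claim \ref{cl:pair} and recolor $z$ with $\gamma$. Define lists $L'$ by
\[
L'(z)=\{\beta,\gamma\},\qquad L'(z')=\{\alpha,\beta\},\qquad L'(v)=L(v)\ \text{ for all other }v .
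\]
We now have an $L'$-coloring, to which we apply Section \ref{sec:exchange} with the lists $L'$ and with $D=\{\beta,\gamma\}$. In this coloring
\[
n_\beta=s+1,\qquad n_\gamma=s,\qquad |W|\leq s-1 .
\]
The class of $\alpha$ has lost $z$ and still contains $z'$. Hence every class outside $D$ has at most $s-2$ vertices.

\emph{There is no reduction.} A class that receives movable vertices lies inside $W$, so it ends with at most $s-1$ vertices. A $(\rho,\beta)$-reduction would thus leave all classes of size at most $s$, contrary to our assumption. A $(\rho,\gamma)$-reduction would produce an admissible coloring that respects $L'$. In such a coloring $z$ has color $\gamma$ and $z'$ has color $\alpha$, contrary to Claim \ref{cl:same}.

\emph{The weights sum to at most $1$.} The vertex $z'$ is stuck, with $w_\beta(z')=1$ and $w_\gamma(z')=0$. Lemma \ref{lem:weight} applies to all other vertices of $W$.

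\emph{The pair $(\alpha,\beta)$ is not critical.} The vertex $z$ has no neighbor in $R$, so by (3) every vertex of $V_\alpha$ is stuck. Hence $\Gamma_{\alpha\beta}=H_\alpha-z$, where $H_\alpha$ is taken in the coloring of Claim \ref{cl:pair}. By Claim \ref{cl:tips}, the component of $z$ in $H_\alpha$ has no tip, and every other component has at most one. So in $\Gamma_{\alpha\beta}$ all vertices of $Y$ have degree $1$ or $2$, and each component $C$ contains at most three vertices of $Y$ of degree $1$. If $C$ is a tree with $\ell$ such vertices, then counting its edges gives
\[
2|C\cap Y|-\ell=|C|-1,\qquad\text{that is,}\qquad \sigma(C)=\ell-1\leq2 .
\]
On the other hand, $n_\beta-n_\alpha\geq3$.

\emph{The remaining pairs.} No pair $(\rho,\gamma)$ is critical, because $z\in V_\gamma$ and $L'(z)=D$. If $(\rho,\beta)$ is critical, then $\rho\neq\alpha$ and every vertex of $B$ has $\rho$ in its list. By (1), the three neighbors of $z$ then have the list $\{\alpha,\beta,\rho\}$. So the number $c$ of critical pairs is at most $1$, and if $c=1$ then three vertices of $U$ have two list colors outside $D$.

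Each of the $2s$ vertices of $U\setminus\{z\}$ has at least one list color outside $D$. Corollary \ref{cor:count} therefore gives
\[
2s+3c\leq\sum_{y\in U}|L'(y)\setminus D|\leq2(s-1)+1+c ,
\]
which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubic}}\label{sub:end}
If $n\leq3$, the vertices can be given distinct colors, so assume that $n\geq4$. By Theorem \ref{thm:brooks} an optimal $L$-coloring exists. Let $V_\beta$ and $V_\kappa$ be its two largest classes, with $n_\beta\geq n_\kappa$, and let $W$ be the set of remaining vertices.

Suppose that $n_\beta>\lceil n/3\rceil$, and put $s=n_\beta-1$. Then $s\geq2$, $n\leq3s$, and no $L$-coloring has all classes of size at most $s$. Proposition \ref{prop:one} shows that $n_\kappa\geq s$. Hence
\[
|W|\leq s-1<n_\kappa\qquad\text{and}\qquad n_\beta+n_\kappa\geq2s+1\geq2|W|+3 .
\]
By Proposition \ref{prop:two}, some third color $\alpha$ has $n_\alpha\geq n_\kappa-1$. It follows that $n_\kappa=s$, that $n_\alpha=s-1$, and that only $\alpha,\beta,\kappa$ are used.

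The lists are not all equal, so some vertex $v$ has an unused color $\rho$ in its list. By Observation \ref{obs}, giving $\rho$ to $v$ decreases the profile unless $v$ is alone in its class. Thus $s=2$, $V_\alpha=\{v\}$, and every other vertex has the list $\{\alpha,\beta,\kappa\}$. Now give $\rho$ to $v$, and give $\alpha$ to one vertex of $V_\beta$. All classes then have size at most $2$, a contradiction. So the optimal coloring is equitable.

Finally, let $n=3t-2$ and suppose that $n_\beta=n_\kappa=t$. Then $|W|=t-2$, and Proposition \ref{prop:two} contradicts optimality. Hence at most one class has size $t=\lceil n/3\rceil$. \qed

\section{Graphs of Arbitrary Degree}\label{sec:spread}
To prove Theorem \ref{thm:spread}, we cut the profile of an optimal coloring at its first large gap. If a single class lies above the gap, we apply the exchange lemma. If several do, a direct count is enough.

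\begin{proof}[Proof of Theorem \ref{thm:spread}]
By Theorem \ref{thm:brooks} an optimal $L$-coloring exists. Let $m_1\geq m_2\geq\cdots$ be its profile, extended by zeros, and suppose that $m_1>n/k$.

Consider any $j\leq k+1$ such that $m_i-m_{i+1}\leq4k$ for all $i<j$. Since $n\geq3k^4\geq2k^3(k+1)$, we have
\begin{equation}\label{eq:top}
\frac{m_1+\dots+m_j}{j}>\frac nk-2k(j-1)\geq\frac nk-2k^2\geq\frac n{k+1}.
\end{equation}
This is impossible for $j=k+1$. So there is a least index $d\leq k$ with $m_d-m_{d+1}>4k$.

Let $D$ be the set of the $d$ most used colors, and define $U$ and $W$ as in Section \ref{sec:exchange}. By \eqref{eq:top}, $|U|>dn/(k+1)$. A class outside $D$ that gains at most $4k$ vertices stays smaller than $m_d$. By Observation \ref{obs}, there is no reduction.

Suppose first that $D=\{\beta\}$. By Lemma \ref{lem:weight}, a stuck vertex has at most two neighbors in $U$. In a tree witnessing a critical pair $(\alpha,\beta)$, every stuck vertex would therefore have degree exactly $2$. Such a tree has surplus $1$, which is less than $n_\beta-n_\alpha$. So no pair is critical, and Corollary \ref{cor:count} and Lemma \ref{lem:weight} give $(k-1)|U|\leq|W|$. This means that $m_1\leq n/k$, a contradiction.

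Suppose now that $d\geq2$. Let $y\in V_\beta$ with $\beta\in D$, and let $\alpha\in L(y)\setminus D$. Then $y$ has a stuck neighbor of color $\alpha$. Otherwise $Q=\{y\}$, with $F'$ the set of neighbors of $y$ in $V_\alpha$, would define a reduction. Counting the edges between $U$ and the stuck vertices with Lemma \ref{lem:weight}, we get
\[
\sum_{y\in U}\bigl(k-|L(y)\cap D|\bigr)\leq\sum_{x\in W}\bigl(|L(x)\cap D|+1\bigr).
\]
Each color belongs to at most $n/2$ lists, so
\[
(k+1)|U|\leq n+\sum_{v\in V(G)}|L(v)\cap D|\leq n+\frac{dn}2\leq dn .
\]
This contradicts $|U|>dn/(k+1)$.
\end{proof}

\end{document}
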